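\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Tm}{T_{\max}}
\newcommand{\X}{\mathcal X}
\newcommand{\HH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[Generic blowup in indirect chemotaxis]{Generic blowup in arbitrary domains for a fully parabolic quasilinear chemotaxis model with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
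We study the Neumann problem for $u_t=\nabla\cdot(D(u)\nabla u-S(u)\nabla v)$, $v_t=\Delta v-v+w$, $w_t=\Delta w-w+u$ in an arbitrary smooth bounded domain $\Omega\subset\mathbb R^n$, $n\ge1$, with the prototype $D(s)=(s+1)^{-\alpha}$, $S(s)=(s+1)^{\beta-1}s$.

Mao and Li found unbounded radial solutions in balls of dimension $n\ge4$ when $\alpha+\beta>4/n$, and proved that all solutions are global when $n\ge2$ and $\beta<2/n$.

We show that, in every domain, unbounded solutions exist if and only if $\alpha+\beta\ge4/n$ for $n\ge4$, and $\alpha+\beta>\min\{4/n,1+2/n\}$ for $n\le3$. In this range, Baire-generic smooth data of any large mass lead to blowup. If $n\ge4$ and $\alpha+\beta>4/n$, so do generic data of low energy and arbitrary mass. The blowup takes infinite time whenever $\beta\le\min\{1,2/n\}$. The main step is an a priori bound for linearly stable steady states which needs neither symmetry nor a Poho\v zaev identity.
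\end{abstract}

\maketitle

\section{Introduction}

We determine when the chemotaxis system
\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot(D(u)\nabla u-S(u)\nabla v), & x\in\Omega,\ t>0,\\
v_t=\Delta v-v+w, & x\in\Omega,\ t>0,\\
w_t=\Delta w-w+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0, & x\in\partial\Omega,\ t>0,\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0), & x\in\Omega,
\end{cases}
\end{equation}
has unbounded solutions. Throughout, $n\ge1$ and $\Omega\subset\mathbb R^n$ is an arbitrary bounded domain with smooth boundary. The data satisfy, for some $\vartheta\in(0,1)$,
\begin{equation}\label{data}
u_0\in C^\vartheta(\Ob),\quad v_0,w_0\in W^{1,\infty}(\Omega),\quad u_0,v_0,w_0\ge0,\quad m:=\io u_0>0 .
\end{equation}
The model nonlinearities are
\begin{equation}\label{proto}
D(s)=K_D(s+1)^{-\alpha},\qquad S(s)=k_S(s+1)^{\beta-1}s,\qquad \alpha,\beta\in\mathbb R,\quad K_D,k_S>0 .
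\end{equation}
Cells of density $u$ follow a signal $v$, which they produce only through the intermediate $w$. We say that a solution \emph{blows up} if $u$ is unbounded on its maximal interval of existence, be it finite or infinite. Put
\[
\gamma_n:=\min\Big\{\frac4n,\,1+\frac2n\Big\}.
\]

For $\alpha=0$ and $\beta=1$, Fujie and Senba \cite{FS1,FS2} found a Lyapunov functional, proved boundedness for $n\le3$, and identified a critical mass for $n=4$. In the same case, Mao, Liu and Li obtained radial finite-time blowup in balls, for $n\ge5$ in \cite{MLL1} and for $n=4$, $m>64\pi^2$ in \cite{MLL2}. For general exponents the following is known.
\begin{itemize}
\item If $\alpha+\beta<\gamma_n$, then all solutions are global and bounded (Ding and Wang \cite{DW}).
\item If $\Omega$ is a ball, $n\ge4$ and $\alpha+\beta>4/n$, then there are unbounded radial solutions of every mass. If $n\ge2$ and $\beta<2/n$, then all solutions are global (Mao and Li \cite{ML}).
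\item If the second equation is replaced by its J\"ager--Luckhaus version, then radial finite-time blowup occurs in balls for $n\ge3$, $\alpha+\beta>4/n$ and $\beta>2/n$ (Tao and Winkler \cite{TW}, who also describe companion results for $n\le2$).
\end{itemize}

The unboundedness proof in \cite{ML} follows \cite{HW,W10} in comparing the initial energy with a lower bound for the energy of radial steady states. That bound is derived from a Poho\v zaev identity in a ball. For $n\le3$ the energy is bounded below, and no unbounded solutions are obtained in \cite{ML}. We remove the restrictions on the domain and on the dimension, and we decide the critical line $\alpha+\beta=\gamma_n$.

We always assume
\begin{equation}\label{DS}
D,S\in C^2([0,\infty)),\qquad D>0\text{ on }[0,\infty),\qquad S(0)=0,\qquad S>0\text{ on }(0,\infty).
\end{equation}
Set $h:=D/S$ and $G(s):=\int_1^s\int_1^\sigma h(\tau)\dd\tau\dd\sigma\ge0$. The energy is
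\[
\mathcal F(u,v,w):=\io G(u)-\io uv+\frac12\io|\Delta v-v+w|^2+\frac12\io|\Delta v-v|^2 .
\]
Let $\X_m$ be the set of all $(u_0,v_0,w_0)\in C^\infty(\Ob)^3$ with $\io u_0=m$ whose components are positive on $\Ob$ and have zero normal derivative. With the $C^\infty$ topology, $\X_m$ is an open subset of a complete metric space. So the complement of a meagre subset is dense. Our main result is the following.

\begin{theorem}\label{thm:blowup}
Let $D$ and $S$ satisfy \eqref{DS} and be real analytic on $[0,\infty)$, with $S'(0)>0$. Suppose that
\begin{equation}\label{super}
s\mapsto s^\gamma h(s)\text{ is nonincreasing on }[s_0,\infty)
\end{equation}
for some $s_0\ge1$, where $\gamma>\gamma_n$ if $n\le3$, and $\gamma\ge\gamma_n$ if $n\ge4$.
\begin{enumerate}
\item[(i)] There is $m_*>0$ such that for every $m>m_*$, all data in $\X_m$ outside a meagre set lead to blowup.
\item[(ii)] Let $n\ge4$ and $\gamma>4/n$. For every $m>0$ there is $C(m)>0$ such that all data in the open set $\mathcal O_m:=\{z_0\in\X_m:\mathcal F(z_0)<-C(m)\}$ outside a meagre set lead to blowup. The set $\mathcal O_m$ is nonempty, and the data leading to blowup are dense in $\X_m$ for the norm of $L^1(\Omega)^3$.
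\end{enumerate}
\end{theorem}

Two further theorems complement this one. The first excludes finite-time blowup under a condition on $S$ alone. It includes the endpoint $\beta=2/n$ for $n\ge2$, and drops the algebraic lower bound on $D$ required in \cite[Theorem~1.1]{ML}. Define
\[
\Lambda(s):=1\ \ (n=1),\qquad \Lambda(s):=\ln(e+s)\ \ (n=2),\qquad \Lambda(s):=(1+s)^{1-2/n}\ \ (n\ge3).
\]

\begin{theorem}\label{thm:global}
Assume \eqref{DS} and $\int_1^\infty\frac{\dd s}{S(s)\Lambda(s)}=\infty$. Then for all data \eqref{data} the solution is global, and there is $C>0$ such that
\[
\int_1^{\|u(\cdot,t)\|_{L^\infty(\Omega)}}\frac{\dd s}{S(s)\Lambda(s)}\le C(1+t)\qquad\text{for all }t>0.
\]
\end{theorem}

The second shows that for $n\le3$, neither the strict inequality $\gamma>\gamma_n$ nor the largeness of the mass can be removed from Theorem~\ref{thm:blowup}.

\begin{theorem}\label{thm:bounded}
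Let $n\le3$ and assume \eqref{DS}.
\begin{enumerate}
\item[(i)] If $\inf_{s\ge1}s^{\gamma_n}h(s)>0$, then for all data \eqref{data} the solution is global and bounded.
\item[(ii)] Suppose that $\sup_{s\ge1}s^{-\beta}S(s)<\infty$ for some $\beta<\min\{1,4/n-1\}$. Then there is $m_0>0$ such that the same holds for all data \eqref{data} with $m\le m_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) In the proof of Theorem~\ref{thm:blowup} we estimate only the linearly stable steady states, and then show that the other ones attract a meagre set of data. The closest work in this respect is that of Choi and Seo \cite{CS}, who derive generic singular behavior in two-dimensional Keller--Segel systems from the instability of equilibria. The dynamical tools are classical: the \L ojasiewicz--Simon inequality \cite{Simon}, applied to chemotaxis in \cite{FLP}, and the use of backward uniqueness to show that stable sets are thin (cf.\ \cite{Henry}). The new ingredient is Proposition~\ref{prop:stable}.

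(ii) The proof of Theorem~\ref{thm:bounded} is a form of comparison by symmetrization, which D\'iaz and Nagai \cite{DN} used for chemotaxis. For direct signal production and $n=1$, absence of a critical mass on the critical line is studied in \cite{CF}.

(iii) The hypotheses of Theorem~\ref{thm:blowup} cover \eqref{proto}, but not every pair $D,S$ admitted by the integral conditions of \cite[Theorem~1.2]{ML}. We do not decide whether the blowup time is finite when $\beta>\min\{1,2/n\}$, nor whether small masses can blow up when $n\le3$ and $\beta\ge\min\{1,4/n-1\}$.
\end{remark}

For the prototype we obtain the exact range of blowup.

\begin{corollary}\label{cor}
Let $D$ and $S$ be given by \eqref{proto}. Then \eqref{sys} has a solution that blows up if and only if
\begin{equation}\label{range}
n\le3\ \text{ and }\ \alpha+\beta>\gamma_n,\qquad\text{or}\qquad n\ge4\ \text{ and }\ \alpha+\beta\ge\frac4n .
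\end{equation}
In that case conclusion (i) of Theorem~\ref{thm:blowup} holds, and so does (ii) if $n\ge4$ and $\alpha+\beta>4/n$. If $\beta\le\min\{1,2/n\}$, then every blowup takes infinite time. For $n\ge3$ one has $\|u(\cdot,t)\|_{L^\infty(\Omega)}\le C(1+t)^{n/(2-n\beta)}$ if $\beta<2/n$, and $\|u(\cdot,t)\|_{L^\infty(\Omega)}\le Ce^{Ct}$ if $\beta=2/n$.
\end{corollary}

Section~\ref{sec:pre} collects known facts. Stable steady states are estimated in Section~\ref{sec:stable}, and the limits of bounded solutions are studied in Section~\ref{sec:generic}. The three theorems are proved in Sections~\ref{sec:data}, \ref{sec:global} and~\ref{sec:bounded}.

\section{Preliminaries. Energy functional and stable steady states}\label{sec:pre}

We write $z=(u,v,w)$, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the (Hermitian) product of $L^2(\Omega)$. Let $\Pi$ be the orthogonal projection onto the space $L^2_0$ of functions with mean zero. Positive constants $c,C$ may change from line to line. Let $A:=1-\Delta$ with Neumann conditions, so that
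\[
A^{-2}=\int_0^\infty te^{-tA}\dd t .
\]
We use two standard properties of the Neumann heat semigroup $e^{t\Delta}$ and its kernel $p_t$, see \cite{GS,Ou}. There is $c_0=c_0(\Omega)\ge1$ such that for all $t>0$ and $x,y\in\Omega$,
\begin{gather}
c_0^{-1}(1+t^{-n/2})e^{-c_0|x-y|^2/t}\le p_t(x,y)\le c_0(1+t^{-n/2})e^{-|x-y|^2/(c_0t)},\label{gauss}\\
\|t\Delta e^{t\Delta}f\|_q\le c_0\|f\|_q,\qquad q\in\{1,\infty\}.\label{analytic}
\end{gather}

\begin{lemma}[{\cite[Lemma~2.1]{ML}}]\label{lem:local}
Under \eqref{data} and \eqref{DS}, problem \eqref{sys} has a unique nonnegative classical solution on a maximal interval $[0,\Tm)$. It satisfies $\io u(\cdot,t)=m$, and $u$ is unbounded if $\Tm<\infty$.
\end{lemma}

From here to the end of Section~\ref{sec:data}, $D$ and $S$ are as in Theorem~\ref{thm:blowup}. Solutions with data in $\X_m$ are then positive, and smooth for $t>0$. For $N\in\mathbb N$, let $\mathcal B_N$ be the set of $z_0\in\X_m$ with $\|z_0\|_{C^3(\Ob)}\le N$ whose solution is global with $u\le N$. The union of these sets consists of all data in $\X_m$ that do not lead to blowup.

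\begin{lemma}\label{lem:reg}
There is $\theta\in(0,1)$ such that the solutions with data in $\mathcal B_N$ are bounded in $C^{2+\theta,1+\theta/2}(\Ob\times[t,t+1])$, uniformly in the data and in $t\ge0$. The set $\mathcal B_N$ is closed in $\X_m$, and $z_0\mapsto z$ is continuous from $\mathcal B_N$ to $C^{2,1}(\Ob\times[0,T])$ for each $T>0$.
\end{lemma}

\begin{proof}
The bound is the usual parabolic bootstrap \cite{Lie}. The $L^q$ theory gives a H\"older bound for $w$, and Schauder theory then bounds $v$. The first equation is uniformly parabolic and $S(u)\nabla v$ is bounded. The estimates for conormal problems therefore give H\"older bounds for $u$, and then for $\nabla u$. Now Schauder theory applies to $u$ and $w$. The other claims follow from the Arzel\`a--Ascoli theorem and uniqueness.
\end{proof}

A \emph{steady state} of mass $m$ is a triple $z\in C^2(\Ob)^3$ with
\[
u>0\text{ on }\Ob,\qquad \io u=m,\qquad w=A^{-1}u,\qquad v=A^{-2}u,\qquad G'(u)-v\ \text{ constant}.
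\]

\begin{lemma}[{\cite[Lemmas~2.2 and 2.3]{ML}}]\label{lem:energy}
Let $z_0\in\X_m$. Then
\[
\frac{\dd}{\dd t}\mathcal F(z)=-\mathcal D,\qquad \mathcal D:=\io S(u)|\nabla(G'(u)-v)|^2+2\io|\nabla v_t|^2+2\io v_t^2 .
\]
If $u$ is bounded, then $z(\cdot,t_j)$ converges in $C^2(\Ob)^3$ to a steady state of mass $m$ along some sequence $t_j\to\infty$.
\end{lemma}

The limit is indeed positive, because $D(u)\nabla u=S(u)\nabla v$ implies $|\nabla u|\le Cu$. Completing a square gives
\begin{equation}\label{square}
\mathcal F(z)=J(u)+\frac12\|Av-A^{-1}u\|_2^2+\frac12\|w-Av\|_2^2,\qquad J(u):=\io G(u)-\frac12\langle A^{-2}u,u\rangle .
\end{equation}
We call a steady state \emph{stable} if the second variation of $J$ at fixed mass is nonnegative,
\begin{equation}\label{stable}
\langle A^{-2}\varphi,\varphi\rangle\le\io h(u)|\varphi|^2\qquad\text{for all }\varphi\in L^2_0,
\end{equation}
and \emph{unstable} otherwise. Inequality \eqref{stable} extends to complex $\varphi$ by separating real and imaginary parts.

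\section{Bounds for stable steady states}\label{sec:stable}

This section proves the following estimate.

\begin{proposition}\label{prop:stable}
There is $m_*>0$ such that every stable steady state has mass at most $m_*$. If $n\ge4$ and $\gamma>4/n$, then for each $m>0$ there is $C(m)>0$ such that $\mathcal F\ge-C(m)$ for all stable steady states of mass $m$.
\end{proposition}

At a steady state, $\mathcal F=J(u)\ge-\frac12\io uv$. For the second assertion it thus suffices to bound $\io uv$. By \eqref{super} and $S'(0)>0$,
\begin{equation}\label{hbound}
h(s)\le Cs^{-\gamma}\quad(s\ge s_0),\qquad sh(s)\le C\quad(0<s\le s_0).
\end{equation}

The test functions in \eqref{stable} must have mean zero. The next lemma achieves this by modulating a given density with a plane wave, whose wavelength is adapted to that density.

\begin{lemma}\label{lem:wave}
For each $\delta\in(0,1)$ there are $\varepsilon\in(0,1)$ and $c>0$, depending only on $\delta$ and $\Omega$, with the following property. Let $0\le f\in L^\infty(\Omega)$ and $\mu:=\io f>0$. Then there are $\lambda\in(0,2\operatorname{diam}\Omega]$ and $\psi\in C(\Ob;\mathbb C)$ with
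\[
\io f\psi=0,\qquad \frac12\le|\psi|\le\frac32,\qquad \lambda^n\ge\frac{c\mu}{\|f\|_\infty},
\]
such that $f_\flat:=\int_0^{\varepsilon\lambda^2}te^{-tA}f\dd t$ and $I:=\io|\psi|^2ff_\flat$ satisfy
\begin{equation}\label{wave}
\langle A^{-2}(f\psi),f\psi\rangle\ge(1-\delta)I,\qquad I\ge c\mu^2\lambda^{4-n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat f(\xi):=\io e^{i\xi\cdot x}f(x)\dd x$. This function is continuous, equals $\mu$ at the origin, and tends to zero at infinity. Choose $\xi_0$ of minimal length with $|\hat f(\xi_0)|=\mu/2$, and put
\[
\lambda:=\frac1{|\xi_0|},\qquad \psi(x):=e^{i\xi_0\cdot x}-\frac{\hat f(\xi_0)}\mu .
\]
Then $\io f\psi=0$, $\frac12\le|\psi|\le\frac32$ and $|\psi(x)-\psi(y)|\le|x-y|/\lambda$. From $|\hat f(\xi)|\ge\mu(1-|\xi|\operatorname{diam}\Omega)$ we get $\lambda\le2\operatorname{diam}\Omega$.

The function $q(t):=\langle e^{t\Delta}f,f\rangle$ is nonincreasing. Since $|\hat f(\xi)|\ge\mu/2$ for $|\xi|\le1/\lambda$, the lower bound in \eqref{gauss} and Plancherel's theorem give
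\begin{equation}\label{qlow}
\begin{aligned}
q(\lambda^2)&\ge c\lambda^{-n}\io\io e^{-c_0|x-y|^2/\lambda^2}f(x)f(y)\dd x\dd y\\
&=c\int_{\mathbb R^n}e^{-\lambda^2|\xi|^2/(4c_0)}|\hat f(\xi)|^2\dd\xi\ge c\mu^2\lambda^{-n}.
\end{aligned}
\end{equation}
As $q(\lambda^2)\le\mu\|f\|_\infty$, the lower bound for $\lambda$ follows.

Next, \eqref{gauss} implies $|x-y|^2p_t(x,y)\le Ct\,p_{2c_0^2t}(x,y)$. Using the symmetry of $p_t$ and $q(2c_0^2t)\le q(t)\le4\io|\psi|^2fe^{t\Delta}f$, we obtain
\begin{align*}
\langle e^{t\Delta}(f\psi),f\psi\rangle
&=\io|\psi|^2fe^{t\Delta}f-\frac12\io\io p_t(x,y)|\psi(x)-\psi(y)|^2f(x)f(y)\dd x\dd y\\
&\ge\Big(1-\frac{C_1t}{\lambda^2}\Big)\io|\psi|^2fe^{t\Delta}f
\end{align*}
with $C_1=C_1(\Omega)\ge1$. Take $\varepsilon:=\delta/C_1$, multiply by $te^{-t}$ and integrate over $(0,\varepsilon\lambda^2)$. The left side is nonnegative for all $t>0$, so this proves the first inequality in \eqref{wave}. The second follows from \eqref{qlow}, from $I\ge\frac14q(\lambda^2)\int_0^{\varepsilon\lambda^2}te^{-t}\dd t$, and from the upper bound for $\lambda$.
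\end{proof}

\subsection{High dimensions (\texorpdfstring{$n\ge5$}{n>4})}
Condition \eqref{super} persists when $\gamma$ is lowered. We may therefore assume $4/n\le\gamma<1$, keeping $\gamma>4/n$ if this held originally.

\begin{lemma}
Proposition~\ref{prop:stable} holds for $n\ge5$.
\end{lemma}

\begin{proof}
For $s\ge s_0$, condition \eqref{super} gives
\[
G'(s)-G'(s_0)\ge s^\gamma h(s)\int_{s_0}^s\sigma^{-\gamma}\dd\sigma\ge\frac{sh(s)-s_0h(s_0)}{1-\gamma}.
\]
Together with \eqref{hbound}, this shows that for all $s>0$,
\begin{equation}\label{struct}
sh(s)\le(1-\gamma)(G'(s))_++C,\qquad G'(s)\le C(1+s)^{1-\gamma}.
\end{equation}
Let $z$ be a stable steady state of mass $m$. Constants below do not depend on $z$ or $m$. Apply Lemma~\ref{lem:wave} with $f=u$ and $\delta=\gamma/2$. Testing \eqref{stable} with $u\psi$ yields
\begin{equation}\label{tested}
\Big(1-\frac\gamma2\Big)I\le(1-\gamma)\io|\psi|^2u\,(G'(u))_++Cm .
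\end{equation}

We now compare $G'(u)$ with $u_\flat$. Let $\tau=\kappa\lambda^2$ with $\kappa\in(0,1)$. Since $G'(u)-v$ is constant and $v\ge0$,
\begin{align*}
G'(u)-e^{\tau\Delta}G'(u)=v-e^{\tau\Delta}v&\le v-e^{-\tau A}v=\int_0^\infty\min\{t,\tau\}e^{-tA}u\dd t\\
&\le u_\flat+\tau\int_{\varepsilon\lambda^2}^\infty e^{-tA}u\dd t\le u_\flat+C\kappa m\lambda^{4-n}.
\end{align*}
The last step uses \eqref{gauss} and $\lambda\le2\operatorname{diam}\Omega$, and $C$ is independent of $\kappa$. By \eqref{struct} and Jensen's inequality,
\[
e^{\tau\Delta}G'(u)\le C(1+e^{\tau\Delta}u)^{1-\gamma}\le C_\kappa\big(1+(m\lambda^{-n})^{1-\gamma}\big).
\]
Both upper bounds are nonnegative, so their sum bounds $(G'(u))_+$. Hence \eqref{tested} becomes
\[
\frac\gamma2I\le C\kappa m^2\lambda^{4-n}+C_\kappa m\big(1+(m\lambda^{-n})^{1-\gamma}\big).
\]
By \eqref{wave}, the first term on the right is absorbed for a small fixed $\kappa$. Thus
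\begin{equation}\label{Ibound}
cm^2\lambda^{4-n}\le I\le Cm\big(1+(m\lambda^{-n})^{1-\gamma}\big).
\end{equation}
It follows that $m\le C\lambda^{n-4}$ or $m^\gamma\le C\lambda^{n\gamma-4}$. As $\lambda$ is bounded and $\gamma<1$, in both cases
\[
m\le C\lambda^{n-4/\gamma}.
\]
The exponent is nonnegative, so $m$ is bounded. If $\gamma>4/n$, we also obtain $\lambda\ge c(m)>0$. Then \eqref{gauss} and \eqref{Ibound} give
\[
\io uv\le4I+m\int_{\varepsilon\lambda^2}^\infty t\|e^{-tA}u\|_\infty\dd t\le4I+Cm^2\lambda^{4-n}\le C(m).\qedhere
\]
\end{proof}

\subsection{Low dimensions (\texorpdfstring{$n\le4$}{n<5})}
Here $\gamma\ge1$, so \eqref{hbound} gives $s^2h(s)\le Cs$ for all $s>0$.

\begin{lemma}
Proposition~\ref{prop:stable} holds for $2\le n\le4$.
\end{lemma}

\begin{proof}
Let $z$ be a stable steady state. We use Lemma~\ref{lem:wave} with $\delta=1/2$. If $n=4$, the choice $f=u$ in \eqref{wave} and \eqref{stable} gives $cm^2\le\io h(u)u^2\le Cm$. This settles the case $n=4$, $\gamma=1$.

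In the remaining cases $\gamma>4/n$. For $k\ge s_0$, let $f$ be the indicator function of $\{u>k\}$, and suppose that $\mu=|\{u>k\}|>0$. Then $\lambda\ge c\mu^{1/n}$, and so
\[
\mu^{1+4/n}\le C\mu^2\lambda^{4-n}\le C\int_{\{u>k\}}h(u)\le Ck^{-\gamma}\mu .
\]
Therefore $|\{u>k\}|\le Ck^{-n\gamma/4}$. This bounds $\|u\|_q$ for any fixed $q\in(1,n\gamma/4)$, and in particular it bounds $m$. Since $W^{4,q}(\Omega)\subset L^\infty(\Omega)$, it also bounds $\|v\|_\infty$ and $\io uv$.
\end{proof}

\begin{lemma}
Proposition~\ref{prop:stable} holds for $n=1$.
\end{lemma}

\begin{proof}
Suppose that $z_j$ are stable steady states with masses $m_j\to\infty$. Along a subsequence, $u_j/m_j$ converges weakly to a probability measure $\varpi$ on $\Ob$, and the barycenters $\bar x_j$ converge to some $\bar x$. For $\varphi_j:=(x-\bar x_j)u_j/m_j$, stability gives $\|A^{-1}\varphi_j\|_2^2\le C/m_j\to0$. Hence $(x-\bar x)\varpi=0$, that is, $\varpi=\delta_{\bar x}$.

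The Green function of $A$ is continuous on $\Ob\times\Ob$. So $-v_j''/m_j=(w_j-v_j)/m_j$ converges uniformly to $(A^{-1}-A^{-2})\delta_{\bar x}$. In terms of the Neumann eigenvalues $\lambda_k$ and the normalized cosines $e_k$, the value of this limit at $\bar x$ is
\[
\sum_{k\ge1}\frac{\lambda_k}{(1+\lambda_k)^2}e_k(\bar x)^2>0 .
\]
Thus there is a closed interval $E$, which is a neighborhood of $\bar x$ in $\Ob$, such that $v_j''\le-2$ on $E$ for large $j$. Also $\int_Eu_j\to\infty$.

Let $x_j$ maximize $v_j$ on $E$. If $x\in E$ and $u_j(x)\ge s_0$, then by \eqref{hbound},
\[
|x-x_j|^2\le v_j(x_j)-v_j(x)=\int_{u_j(x)}^{u_j(x_j)}h(s)\dd s\le Cu_j(x)^{1-\gamma}.
\]
So $u_j\le s_0+C|x-x_j|^{-2/(\gamma-1)}$ on $E$. As $\gamma>3$, this bounds $\int_Eu_j$, a contradiction.
\end{proof}

\section{Limits of bounded solutions}\label{sec:generic}

We next show that unstable steady states can be disregarded.

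\begin{proposition}\label{prop:generic}
Let $m>0$. For all $z_0\in\X_m$ outside a meagre set, the solution either blows up or converges in $C^2(\Ob)^3$ to a stable steady state.
\end{proposition}

\subsection{Convergence to a single steady state}
We first prove the gradient inequality by Simon's reduction \cite{Simon}. This is where analyticity is used.

\begin{lemma}\label{lem:LS}
Let $z_*$ be a steady state. There are $\theta\in(0,\frac12]$ and $\rho,C>0$ such that
\[
|J(u)-J(u_*)|^{1-\theta}\le C\|\Pi(G'(u)-A^{-2}u)\|_2
\]
for all $u\in C(\Ob)$ with $\io u=\io u_*$ and $\|u-u_*\|_\infty\le\rho$.
\end{lemma}

\begin{proof}
Let $Y:=C(\Ob)\cap L^2_0$ with the maximum norm. Near $0\in Y$, the function $j(\varphi):=J(u_*+\varphi)-J(u_*)$ and its gradient
\[
M(\varphi):=\Pi\big(G'(u_*+\varphi)-A^{-2}(u_*+\varphi)\big)\in Y
\]
are analytic, and $M(0)=0$. On both $Y$ and $L^2_0$, the map $\varphi\mapsto\Pi(h(u_*)\varphi)$ is an isomorphism and $A^{-2}$ is compact. So $M'(0)$ is Fredholm of index zero on both spaces. It is self-adjoint on $L^2_0$, and its kernel $\mathcal N$ lies in $Y$ by elliptic regularity. If $P$ is the orthogonal projection onto $\mathcal N$, then $M'(0)+P$ is an isomorphism of both spaces. In particular, $M+P$ has an analytic local inverse $\Psi$ in $Y$.

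The operator $M'(\varphi)-M'(0)$ has small norm on $L^2_0$ when $\|\varphi\|_\infty$ is small. On a small ball of $Y$, therefore, $M$ is Lipschitz and $M+P$ is bi-Lipschitz for the $L^2$ norm. For small $\varphi$ put $\tilde\varphi:=\Psi(P\varphi)$. Then
\[
(M+P)(\varphi)-(M+P)(\tilde\varphi)=M(\varphi).
\]
Hence $\|\varphi-\tilde\varphi\|_2\le C\|M(\varphi)\|_2$, and $\|M\|_2\le C\|M(\varphi)\|_2$ on the segment from $\varphi$ to $\tilde\varphi$. This gives $|j(\varphi)-j(\tilde\varphi)|\le C\|M(\varphi)\|_2^2$. Finally, \L ojasiewicz's inequality for the analytic function $j\circ\Psi$ on the finite-dimensional space $\mathcal N$ yields $\theta\in(0,\frac12]$ with
\[
|j(\tilde\varphi)|^{1-\theta}\le C\|M(\tilde\varphi)\|_2\le C\|M(\varphi)\|_2 .
\]
The two estimates prove the claim.
\end{proof}

\begin{lemma}\label{lem:conv}
Every bounded solution with data in $\X_m$ converges in $C^2(\Ob)^3$ to a steady state as $t\to\infty$.
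\end{lemma}

\begin{proof}
Let $z(\cdot,t_j)\to z_*$ as in Lemma~\ref{lem:energy}. Put $r:=Av-A^{-1}u$. The first equation gives $\|A^{-1}u_t\|_2^2\le C\mathcal D$, and the other two give $v_{tt}+2Av_t+Ar=0$. To control $r$ we use a cross term (a similar one appears in \cite{MLL2}):
\[
\frac{\dd}{\dd t}\langle A^{-1}v_t,r\rangle=-\|r\|_2^2-2\langle v_t,r\rangle+\|v_t\|_2^2-\langle A^{-1}v_t,A^{-1}u_t\rangle\le-\frac12\|r\|_2^2+C\mathcal D .
\]
For small $\kappa>0$, the function $\mathcal E:=\mathcal F(z)-J(u_*)+\kappa\langle A^{-1}v_t,r\rangle$ therefore satisfies
\[
\mathcal E'\le-cg^2,\qquad g:=(\mathcal D+\|r\|_2^2)^{1/2}.
\]
Since $\mathcal E(t_j)\to0$, we have $\mathcal E\searrow0$. If $\mathcal E$ vanishes at some time, the solution is stationary from then on. So assume $\mathcal E>0$.

Take $\rho<\min u_*$ in Lemma~\ref{lem:LS}. As long as $\|u-u_*\|_\infty\le\rho$, the function $S(u)$ has a positive lower bound. Poincar\'e's inequality then gives
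\[
\|\Pi(G'(u)-A^{-2}u)\|_2\le\|\Pi(G'(u)-v)\|_2+\|A^{-1}r\|_2\le Cg .
\]
As $r$ and $v_t$ are bounded, \eqref{square} and Lemma~\ref{lem:LS} yield $\mathcal E^{1-\theta}\le Cg$. Hence $-(\mathcal E^\theta)'\ge cg\ge c\|A^{-1}u_t\|_2$. For large $j$ it follows that
\[
\|A^{-1}(u(\cdot,t)-u(\cdot,t_j))\|_2\le C\mathcal E(t_j)^\theta
\]
from $t=t_j$ up to the first later time at which $\|u-u_*\|_\infty=\rho$.

The closure of the orbit of $u$ is compact in $C^2(\Ob)$ by Lemma~\ref{lem:reg}. On it, $\|A^{-1}\cdot\|_2$ induces the $C^2$ topology. So for large $j$ there is no such exit time, and $u\to u_*$. The linear equations for $w$ and $v$, with Lemma~\ref{lem:reg}, give the convergence of the other components.
\end{proof}

\subsection{Differences of solutions}
Let $z,\tilde z$ be bounded solutions of the same mass. Their difference $Z=(\varphi,\zeta,\eta):=\tilde z-z$ solves
\begin{equation}\label{lin}
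\varphi_t=\nabla\cdot(a_1\nabla\varphi+a_2\varphi-a_3\nabla\zeta),\qquad \zeta_t+A\zeta=\eta,\qquad \eta_t+A\eta=\varphi
\end{equation}
with no-flux conditions. The coefficients $a=a[z,\tilde z]$ are
\[
a_1=D(\tilde u),\qquad a_2=\int_0^1\big(D'(u+s\varphi)\nabla u-S'(u+s\varphi)\nabla v\big)\dd s,\qquad a_3=S(\tilde u).
\]
We regard \eqref{lin} as a linear problem with given bounded coefficients and $\inf a_1>0$, in the spaces
\[
\HH:=L^2_0\times H^1(\Omega)\times L^2(\Omega),\qquad \V:=(H^1(\Omega)\cap L^2_0)\times\operatorname{dom}(A)\times H^1(\Omega).
\]
The embedding $\V\subset\HH$ is dense and compact. The bilinear form of \eqref{lin} is $\mathfrak a_0+\mathfrak a_1$, where
\begin{align*}
\mathfrak a_0(Z,\bar Z)&:=\io\big(a_1\nabla\varphi\cdot\nabla\bar\varphi+A\zeta\,A\bar\zeta+\nabla\eta\cdot\nabla\bar\eta+\eta\bar\eta\big),\\
\mathfrak a_1(Z,\bar Z)&:=\io\big((a_2\varphi-a_3\nabla\zeta)\cdot\nabla\bar\varphi-\eta A\bar\zeta-\varphi\bar\eta\big)
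\end{align*}
for real test triples $\bar Z=(\bar\varphi,\bar\zeta,\bar\eta)\in\V$. The form $\mathfrak a_0$ is symmetric and coercive on $\V$, and
\begin{equation}\label{lower}
|\mathfrak a_1(Z,\bar Z)|\le C\|Z\|_\HH\|\bar Z\|_\V .
\end{equation}
By Lions' theorem, data in $\HH$ have unique solutions in $L^2(\V)\cap H^1(\V')\subset C(\HH)$ on bounded time intervals. Let $\U_a(t,s)$ be the solution operators. The energy estimate for the difference of two solutions gives
\begin{equation}\label{cont}
\|\U_a(t,s)-\U_{\tilde a}(t,s)\|_{\mathcal L(\HH)}\le C\|a-\tilde a\|_{L^\infty(\Omega\times(s,t))}.
\end{equation}
Here $C$ depends only on $\Omega$, on $t-s$, and on the bounds and ellipticity constants of $a$ and $\tilde a$.

\begin{lemma}\label{lem:dense}
If $z_0\in\mathcal B_N$ and $T>0$, then $\U_{a[z,z]}(T,0)$ has dense range in $\HH$.
\end{lemma}

\begin{proof}
Let $y_0$ be orthogonal to the range, and put $y(s):=\U_{a[z,z]}(T,T-s)^*y_0$. Then $y(T)=0$, and $y$ solves the adjoint problem. By \eqref{lower}, this problem has the form
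\[
y'+\mathcal A(s)y=f,\qquad \|f\|_\HH\le C\|y\|_\V,
\]
where $\mathcal A(s)$ is the operator of $\mathfrak a_0$ at time $T-s$. By Lemma~\ref{lem:reg}, $\mathfrak a_0$ is $C^1$ in time.

We apply the backward uniqueness argument, cf.\ \cite{LM}. Maximal regularity for symmetric coercive forms that are Lipschitz in time \cite{ADLO} shows that $y'$ and $\mathcal Ay$ lie in $L^2_{\rm loc}((0,T];\HH)$, and that $\mathfrak a_0(y,y)'=\dot{\mathfrak a}_0(y,y)+2(\mathcal Ay,y')_\HH$. Where $y\ne0$, the quotient $Q:=\mathfrak a_0(y,y)/\|y\|_\HH^2$ thus satisfies
\[
Q'=\frac{\dot{\mathfrak a}_0(y,y)-2\|\mathcal Ay-Qy\|_\HH^2+2(\mathcal Ay-Qy,f)_\HH}{\|y\|_\HH^2}\le CQ ,
\]
and $(\ln\|y\|_\HH^2)'\ge-C(1+Q)$. So $y$ cannot pass from a nonzero value to zero, and $y_0=0$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $z_*$ be an unstable steady state of mass $m$. There are $\rho>0$ and a nonempty open cone $\mathcal C\subset\HH$ with the following property. If two global solutions $z,\tilde z$ with data in $\X_m$ stay within distance $\rho$ of $z_*$ in $C^1(\Ob)^3$ for all $t\ge T$, then $(\tilde z-z)(\cdot,T)\notin\mathcal C$.
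\end{lemma}

\begin{proof}
We first find a growing mode. Since $h(u_*)\nabla u_*=\nabla v_*$, the first equation of \eqref{lin} with $a_*:=a[z_*,z_*]$ reads
\[
\varphi_t=\nabla\cdot\big(S(u_*)\nabla(h(u_*)\varphi-\zeta)\big).
\]
Let $\mathcal R$ be the inverse of the Neumann operator $-\nabla\cdot(S(u_*)\nabla\,\cdot\,)$ on $L^2_0$. It is compact, self-adjoint and positive. For $\kappa\ge0$ define
\[
\ell(\kappa):=\sup_{0\ne\varphi\in L^2_0}\frac{\langle(\kappa+A)^{-2}\varphi-\kappa\mathcal R\varphi,\varphi\rangle}{\io h(u_*)\varphi^2}.
\]
This function is continuous, $\ell(0)>1$ by instability, and $\ell(\kappa)\le C(1+\kappa)^{-2}$. So $\ell(\kappa)=1$ for some $\kappa>0$. By compactness the supremum is then attained at some $\varphi$. Put $\eta:=(\kappa+A)^{-1}\varphi$ and $\zeta:=(\kappa+A)^{-1}\eta$. The Euler--Lagrange equation says that $h(u_*)\varphi-\zeta+\kappa\mathcal R\varphi$ is constant. Hence $(\varphi,\zeta,\eta)\in\V$, and $e^{\kappa t}(\varphi,\zeta,\eta)$ solves \eqref{lin}.

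Thus $L:=\U_{a_*}(1,0)$ has the eigenvalue $e^\kappa>1$. The operator $L$ is compact, because the analytic semigroup of an autonomous form maps $\HH$ boundedly into $\V$ at positive times. Let $\HH=\HH_+\oplus\HH_-$ be the spectral splitting for the parts of the spectrum of modulus $>1$ and $\le1$. Then $\HH_+\ne\{0\}$. There are $\delta>0$ and an equivalent norm $|Z|=\max\{|Z_+|,|Z_-|\}$ such that
\[
|LZ_+|\ge(1+3\delta)|Z_+|,\qquad |LZ_-|\le(1+\delta)|Z_-|.
\]
Let $\mathcal C:=\{|Z_+|>|Z_-|\}$. If $|\tilde L-L|\le\delta$ in the operator norm and $Z\in\mathcal C$, then
\[
|(\tilde LZ)_+|\ge(1+2\delta)|Z_+|>|(\tilde LZ)_-| .
\]
By \eqref{cont}, for small $\rho$ this applies to $\tilde L=\U_{a[z,\tilde z]}(t+1,t)$ for every $t\ge T$. A difference lying in $\mathcal C$ at time $T$ would therefore grow exponentially in $\HH$. This is impossible, since it is bounded in $C^1(\Ob)^3$.
\end{proof}

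\begin{proof}[Proof of Proposition~\ref{prop:generic}]
The space $C^1(\Ob)^3$ is separable. So the unstable steady states of mass $m$ are covered by countably many open balls with centers $z_i$ and radii $\rho_i$ as in Lemma~\ref{lem:cone}. Let $\mathcal C_i$ be the corresponding cones. By Lemma~\ref{lem:conv}, each datum for which the stated alternative fails lies in one of the sets
\[
\Sigma_{N,i,T}:=\{z_0\in\mathcal B_N:\|z(\cdot,t)-z_i\|_{C^1(\Ob)}\le\rho_i\text{ for all }t\ge T\},\qquad N,T\in\mathbb N .
\]
These are closed by Lemma~\ref{lem:reg}. It remains to show that they have empty interior in $\X_m$.

Suppose that $z_0$ is an interior point of $\Sigma_{N,i,T}$. The smooth elements of $\HH$ with zero normal derivatives are dense in $\HH$, as eigenfunction expansions show. By Lemma~\ref{lem:dense}, one of them, $Z_0$, satisfies $\U_{a[z,z]}(T,0)Z_0\in\mathcal C_i$. For small $\varepsilon>0$ we have $z_0+\varepsilon Z_0\in\Sigma_{N,i,T}$. Let $z^\varepsilon$ be the solution with this datum. Lemma~\ref{lem:reg} and \eqref{cont} give
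\[
\frac{(z^\varepsilon-z)(\cdot,T)}\varepsilon=\U_{a[z,z^\varepsilon]}(T,0)Z_0\longrightarrow\U_{a[z,z]}(T,0)Z_0\qquad\text{in }\HH .
\]
So $(z^\varepsilon-z)(\cdot,T)\in\mathcal C_i$ for small $\varepsilon$, contrary to Lemma~\ref{lem:cone}.
\end{proof}

\section{Initial data of low energy. Proof of Theorem~\ref{thm:blowup}}\label{sec:data}

As in \cite{W10,ML}, the energy is lowered by concentrating part of the mass.

\begin{lemma}\label{lem:low}
Let $n\ge4$, $\gamma>4/n$ and $m,K>0$. Then $\{\mathcal F<-K\}$ is dense in $\X_m$ for the norm of $L^1(\Omega)^3$.
\end{lemma}

\begin{proof}
Fix $z_0\in\X_m$, $\varepsilon\in(0,1)$, $x_0\in\Omega$, and $0\le\phi\in C_0^\infty(B_1)$ with integral one. For small $\eta>0$ let $\phi_\eta:=\varepsilon m\eta^{-n}\phi((\cdot-x_0)/\eta)$ and
\[
z_\eta:=\big((1-\varepsilon)u_0+\phi_\eta,\ v_0+A^{-2}\phi_\eta,\ w_0+A^{-1}\phi_\eta\big)\in\X_m .
\]
Its $L^1$ distance from $z_0$ is at most $4\varepsilon m$. The two squares in \eqref{square} do not depend on $\eta$. By \eqref{gauss},
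\[
\langle A^{-2}u_\eta,u_\eta\rangle\ge\langle A^{-2}\phi_\eta,\phi_\eta\rangle\ge c\int_{\eta^2}^1t^{1-n/2}\dd t .
\]
If $n=4$, then $G(s)\le C(1+s)$ by \eqref{hbound}, so $\mathcal F(z_\eta)\le C-c\ln(1/\eta)$. If $n\ge5$, we may assume $4/n<\gamma<1$. Then $G(s)\le C(1+s^{2-\gamma})$, so $\mathcal F(z_\eta)\le C\eta^{n\gamma-n}-c\eta^{4-n}$. In both cases $\mathcal F(z_\eta)\to-\infty$ as $\eta\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Take $m_*$ and $C(m)$ from Proposition~\ref{prop:stable}. Let $z_0\in\X_m$ lie outside the meagre set of Proposition~\ref{prop:generic}, and suppose that its solution is bounded. The solution then converges to a stable steady state $z_*$ of mass $m$, and $\mathcal F(z_*)\le\mathcal F(z_0)$. By Proposition~\ref{prop:stable}, this is impossible if $m>m_*$. In the setting of (ii) it is also impossible if $z_0\in\mathcal O_m$.

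By Baire's theorem, the data leading to blowup are therefore $C^\infty$-dense in the open set $\mathcal O_m$. By Lemma~\ref{lem:low}, $\mathcal O_m$ is $L^1$-dense in $\X_m$.
\end{proof}

\section{Global solvability. Proof of Theorem~\ref{thm:global}}\label{sec:global}

From now on the standing assumptions are only \eqref{data} and \eqref{DS}. Put
\[
M(t):=\max_{\Ob\times[0,t]}u,\qquad \omega(s):=s\Lambda(1/s).
\]
The two signal equations together produce a factor of time in Duhamel's formula. It cancels the singularity of $\Delta e^{\tau\Delta}$ at $\tau=0$.

\begin{lemma}\label{lem:lap}
There is $C_\Omega>0$, depending only on $\Omega$, such that for all $t\in(0,\Tm)$ and all $E\subset\Omega$ of positive measure,
\begin{align*}
\|\Delta v(\cdot,t)\|_\infty&\le C_\Omega(1+m)\Lambda(M(t))+r_0(t),\\
\int_E|\Delta v(\cdot,t)|&\le\big(C_\Omega m+r_0(t)\big)\omega(|E|),
\end{align*}
where $r_0(t):=c_0(1+1/t)e^{-t}(\|v_0\|_\infty+\|w_0\|_\infty)$.
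\end{lemma}

\begin{proof}
Inserting Duhamel's formula for $w$ into that for $v$, we find
\[
\Delta v(\cdot,t)=e^{-t}\Delta e^{t\Delta}(v_0+tw_0)+\int_0^te^{-\tau}g_\tau\dd\tau,\qquad g_\tau:=\tau\Delta e^{\tau\Delta}u(\cdot,t-\tau).
\]
By \eqref{analytic}, the first term is bounded by $r_0(t)$. By \eqref{gauss}, \eqref{analytic} and the semigroup property,
\[
\|g_\tau\|_1\le Cm,\qquad \|g_\tau\|_\infty\le C\min\{M(t),\,m(1+\tau^{-n/2})\}.
\]
In particular $\int_E|g_\tau|\le Cm|E|\min\{1/|E|,\,1+\tau^{-n/2}\}$. Both claims now follow from $\Lambda\ge1$ and
\[
\int_0^\infty e^{-\tau}\min\{s,\,1+\tau^{-n/2}\}\dd\tau\le C\Lambda(s),\qquad s>0 .
\]
This inequality is trivial for $s\le1$. For $s>1$, split the integral at $\tau=s^{-2/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Fix $t_0\in(0,\Tm)$. By Lemma~\ref{lem:lap} there is $B>0$ with $\|\Delta v(\cdot,t)\|_\infty<B\Lambda(M(t))$ on $[t_0,\Tm)$. Let $y$ solve
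\[
y'=BS(y)\Lambda(y),\qquad y(t_0)=M(t_0)+1 .
\]
It is increasing, and it is global by the integral condition.

Suppose that $u$ first reaches $y$ at a point $(x_1,t_1)$ with $t_1>t_0$. Then $M(t_1)=y(t_1)$, and $x_1$ maximizes $u(\cdot,t_1)$. So $\nabla u=0$ and $\Delta u\le0$ there. This also holds if $x_1\in\partial\Omega$: the Neumann condition makes the gradient vanish, and the Hessian is nonpositive in all inward directions, hence in all directions. At $(x_1,t_1)$ we get
\[
y'\le u_t\le-S(y)\Delta v<BS(y)\Lambda(y),
\]
a contradiction. Hence $u<y$ on $[t_0,\Tm)$. Lemma~\ref{lem:local} gives $\Tm=\infty$, and integrating the equation for $y$ gives the estimate.
\end{proof}

\section{Boundedness in low dimensions. Proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}

We compare $U(k,t):=\io(u(\cdot,t)-k)_+$ with explicit barriers. The relative isoperimetric inequality provides $c_I>0$ such that $\operatorname{Per}(E;\Omega)\ge c_I|E|^{1-1/n}$ whenever $0<|E|\le|\Omega|/2$.

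\begin{lemma}\label{lem:touch}
Let $t\in(0,\Tm)$, $k\ge2m/|\Omega|$ and $U(k,t)>0$. Let $b$ be continuous near $k$, with right derivative $b'(k)$. Suppose that $s\mapsto U(s,t)+\int_k^sb$ has a local maximum at $k$. Then $b(k)=|\{u(\cdot,t)>k\}|>0$, $b'(k)<0$, and
\[
U_t(k,t)\le-\frac{c_I^2D(k)\,b(k)^{2-2/n}}{|b'(k)|}+S(k)\int_{\{u>k\}}|\Delta v| .
\]
\end{lemma}

\begin{proof}
Let $\mu(s):=|\{u(\cdot,t)>s\}|$, so that $0<\mu(k)\le|\Omega|/2$. The hypothesis says that $\int_k^s(b-\mu)\le0$ for $s$ near $k$. Hence $\mu(k-)\le b(k)\le\mu(k)$. So $b(k)=\mu(k)$, and $\{u=k\}$ is a null set. By dominated convergence, $U_t(k,t)$ exists and equals $\int_{\{u>k\}}u_t$.

The hypothesis also gives $\eta_j\searrow0$ with $\mu(k+\eta_j)\ge b(k+\eta_j)>0$. The set $E_j:=\{k<u<k+\eta_j\}$ then has measure at most $b(k)-b(k+\eta_j)$. By the coarea formula, the isoperimetric inequality and the Cauchy--Schwarz inequality,
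\begin{equation}\label{coarea}
c_I^2\,b(k+\eta_j)^{2-2/n}\le\Big(\frac1{\eta_j}\int_{E_j}|\nabla u|\Big)^2\le\frac{b(k)-b(k+\eta_j)}{\eta_j}\cdot\frac1{\eta_j}\int_{E_j}|\nabla u|^2 .
\end{equation}
Testing the first equation of \eqref{sys} with $\min\{(u-k)_+/\eta_j,1\}$ shows that
\[
\frac1{\eta_j}\int_{E_j}D(u)|\nabla u|^2\longrightarrow-U_t(k,t)-S(k)\int_{\{u>k\}}\Delta v .
\]
This limit is finite and nonnegative. Letting $j\to\infty$ in \eqref{coarea} proves the remaining claims.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $t_0\in(0,\Tm)$ and $B>0$ be such that
\begin{equation}\label{B}
\int_E|\Delta v(\cdot,t)|\le B\omega(|E|)\qquad\text{whenever }t\in[t_0,\Tm)\text{ and }|E|>0 .
\end{equation}
Let $2m/|\Omega|\le k_0<k_1$. Let $b\in C([k_0,\infty))$ be positive and $C^1$ on $[k_0,k_1)$ and zero on $[k_1,\infty)$, with
\begin{equation}\label{barrier}
B|b'|\,\omega(b)<c_I^2\,h\,b^{2-2/n}\qquad\text{on }(k_0,k_1).
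\end{equation}
If $\int_{k_0}^\infty b\ge m$ and $U(k,t_0)\le\int_k^\infty b$ for all $k\ge k_0$, then $u\le k_1$ on $[t_0,\Tm)$.
\end{lemma}

\begin{proof}
The function $U(k,t)-\int_k^\infty b$ is nonpositive for $t=t_0$ and for $k=k_0$. It vanishes for large $k$, locally uniformly in $t$. Suppose that it takes a positive value. At the first time $t$ when its maximum over $k\ge k_0$ reaches that value, a maximum point $k$ satisfies $k>k_0$ and $U(k,t)>0$. Lemma~\ref{lem:touch} gives $b(k)>0$, so $k<k_1$. With \eqref{B} and \eqref{barrier} it also gives $U_t(k,t)<0$, which contradicts the choice of $t$. Hence $U(k_1,t)=0$ for all $t\in[t_0,\Tm)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
(i) Fix $t_0\in(0,\Tm)$. By Lemma~\ref{lem:lap}, \eqref{B} holds for some $B$. Let $k_0:=\max\{1,M(t_0),2m/|\Omega|\}$ and
\[
R(s):=\frac{2B}{c_I^2}\int_0^s\sigma^{2/n-2}\omega(\sigma)\dd\sigma .
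\]
As $s\searrow0$, $R(s)$ is of order $s^2$, $s\ln(1/s)$ and $s^{1/3}$ for $n=1,2,3$, respectively. It is an increasing bijection of $[0,\infty)$. For $k_1>k_0$, define
\[
b(k):=R^{-1}\Big(\int_k^{k_1}h\Big)\quad(k_0\le k\le k_1),\qquad b(k):=0\quad(k>k_1).
\]
Then $R'(b)|b'|=h$ on $(k_0,k_1)$, which implies \eqref{barrier}.

By hypothesis, $\int_k^{2k}h\ge ck^{1-\gamma_n}$, where $\gamma_n-1=2,1,\frac13$ for $n=1,2,3$. In all three cases it follows that
\[
b(k)\ge R^{-1}(ck^{1-\gamma_n})\ge\frac c{k\ln(e+k)}\qquad\text{for }k_0\le k\le k_1/2,
\]
with $c$ independent of $k_1$. So $\int_{k_0}^\infty b\ge m$ if $k_1$ is large. Since $U(k,t_0)=0$ for $k\ge k_0$, Lemmas~\ref{lem:comp} and~\ref{lem:local} complete the proof.

(ii) By Theorem~\ref{thm:global}, the solution is global and $M(t)\le C(1+t)^\kappa$. Here $\kappa=2/(1-\beta)$ for $n\le2$, and $\kappa=3/(2-3\beta)<3$ for $n=3$. Choose $p\ge3$ so large that
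\[
\sigma:=\Big(1-\frac2n\Big)_++\frac1p\le\frac23
\]
satisfies $\kappa\sigma<1$. Let $b(k):=(2-k)_+^p$ for $k\ge1$. Note that $|b'|=pb^{1-1/p}$, and that $\omega(s)\le Cs^{2/3}$ for $s\le1$. So there are $c_1,B>0$, independent of the data, such that
\begin{equation}\label{slack}
\frac{c_I^2D(k)\,b^{2-2/n}}{|b'|}-BS(k)\omega(b)\ge c_1b^\sigma\qquad\text{for }1<k<2 .
\end{equation}
Let $m\le m_0:=\min\{|\Omega|/2,\ 1/(p+1),\ B/(2C_\Omega)\}$. By Lemma~\ref{lem:lap}, \eqref{B} holds with $t_0=T$ for all large $T$.

Put $N:=2+M(2T)$, and let $\varepsilon(t)$ solve $\varepsilon'=-c_1\varepsilon^\sigma/N$ with $\varepsilon(T)=m/N$. It first vanishes at a time $T_1\le T+CN^\sigma$. Since $\kappa\sigma<1$, we can fix $T$ so large that $T_1\le2T$. We claim that
\[
U(k,t)\le f(k,t):=\int_k^N\max\{b(s),\varepsilon(t)\}\dd s\qquad\text{on }[1,N]\times[T,T_1].
\]
This holds for $k=N$. It holds for $k=1$ because $\int_1^2b\ge m$, and for $t=T$ because $(u-k)_+\le(1-k/N)u$.

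If the claim fails, consider the first time $t\in(T,T_1)$ at which $\max_k(U-f)$ reaches a suitable positive value, and a maximum point $k\in(1,N)$. Apply Lemma~\ref{lem:touch} to $\max\{b,\varepsilon(t)\}$. Its right derivative at $k$ must be negative, so $b(k)>\varepsilon(t)$. By \eqref{slack},
\[
U_t(k,t)\le-c_1b(k)^\sigma<-c_1\varepsilon(t)^\sigma=N\varepsilon'(t)\le f_t(k,t),
\]
which contradicts the choice of $t$.

The claim gives $U(k,T_1)\le\int_k^\infty b$ for all $k\ge1$. As \eqref{slack} implies \eqref{barrier}, Lemma~\ref{lem:comp} shows that $u\le2$ for all $t\ge T_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $h(s)$ is a constant multiple of $s^{-1}(1+s)^{1-\alpha-\beta}$. If $\alpha+\beta>\gamma_n$, then \eqref{super} holds for any $\gamma\in(\gamma_n,\alpha+\beta)$ and large $s_0$. If $n\ge4$ and $\alpha+\beta=4/n$, then $s^{4/n}h(s)$ is a multiple of $(1+1/s)^{1-4/n}$, which is nonincreasing. So Theorem~\ref{thm:blowup} applies throughout \eqref{range}.

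Outside \eqref{range}, all solutions are global and bounded. This follows from Theorem~\ref{thm:bounded}(i) if $n\le3$, and from the result of Ding and Wang \cite{DW} quoted in the introduction if $n\ge4$. The remaining assertions follow from Theorem~\ref{thm:global}.
\end{proof}

\end{document}
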